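\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\da}{\dagger}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{{\cal M}}
\newcommand{\cD}{{\cal D}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bfe}{{\bf e}}
\newcommand{\Eth}{E_{\rm th}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\begin{center}
{\Large\bf Heavy baryons in the quark--diquark picture\\[0.3em]
without the static approximation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the relativistic Faddeev equation of the Nambu--Jona-Lasinio
model for baryons with one infinitely heavy quark. The diquarks remain
composite, and the quark exchange keeps its energy and momentum
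dependence. Only the antiquark pole of the exchanged light quark is
omitted. We show that the four--dimensional equation is then exactly
equivalent to the eigenvalue problem of a self--adjoint Hamiltonian, so
that its bound state masses are real. From this we derive an explicit
upper bound which establishes the existence of the ground states. We also
prove that a bound $\Lambda_Q$ of non--negative residual mass is lighter
than every $\Sigma_Q$ state whenever the ratio of axial--vector to scalar
diquark coupling is below $(2+\sqrt2)/4$.
\end{abstract}

\section{Introduction}

In a hadron with one very heavy quark, that quark acts as a color source
moving with a fixed velocity $v$. Its spin and flavor decouple for
$m_Q\to\infty$, and the states are labelled by the spin and parity $j^P$
of the light degrees of freedom \cite{IW}. The lowest baryons form a flavor
antitriplet $(\Lambda_Q,\Xi_Q)$ with $j^P=0^+$ and a sextet
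$(\Sigma_Q^{(*)},\Xi_Q^{\prime(*)},\Omega_Q^{(*)})$ with $j^P=1^+$. Finding
their residual masses $M=M_{\rm baryon}-m_Q$ is still a relativistic
three--body problem.

In the quark--diquark picture this problem becomes a Faddeev equation whose
kernel is the exchange of a quark \cite{CRP}. Ebert, Feldmann, Kettner and
Reinhardt \cite{EFKR} derived such an equation for heavy baryons from a
Nambu--Jona-Lasinio (NJL) model. To solve it, they took the diquarks to be
point--like and neglected the spatial momentum of the exchanged quark. They
then replaced the propagator of that quark, light or heavy, by a constant.
This last step is the static approximation of ref.~\cite{BAR}. It also
underlies later contact--interaction spectra of heavy baryons \cite{Yin}
and is still in use \cite{QLZ}.

The momentum dependence can be restored numerically. This was done for the
nucleon in the NJL model \cite{IBY}, and for heavy baryons with
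gluon--exchange kernels \cite{QRS,Tor1}. The most complete calculation of
this kind that we know of is the recent charmed spectrum of
ref.~\cite{Tor2}. Such calculations give masses for particular parameters.
General statements are harder to obtain, because the dependence on relative
energies spoils the usual minimum principle. Ladder Bethe--Salpeter
equations can even have complex eigenvalues \cite{AA}.

Analytic work has therefore relied on three--dimensional reductions, which
put the spectator on its mass shell or use instantaneous positive--energy
kernels \cite{Gross,Bij}. In ref.~\cite{Bij} the heavy mass limit is
included. The potentials found there depend on the energy, and the
difference from the four--dimensional equation is a series of corrections.
Closest to our treatment is the Faddeev random phase approximation of
many--body theory \cite{BD}. It keeps the pair terms inside the two--body
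amplitudes, lets all three lines propagate only forward in between, and
leads to a non--hermitian eigenvalue problem. Rigorous mass inequalities
are known for potential models \cite{Lieb} and for certain QCD correlators
\cite{Wein}. With a static quark, the $0^+$ level is found below the $1^+$
level on the lattice \cite{KI}. We know of no proof of this ordering, or of
binding itself, for a relativistic Faddeev equation of heavy baryons.

In the present paper we give up the point--like diquarks, the neglect of
the spatial momentum and the static approximation. We keep a single
simplification, which is already contained in those of ref.~\cite{EFKR}:
the antiquark pole of the exchanged light quark is omitted. With a
three--momentum cutoff we obtain the following results.
\begin{description}
\item[i)] The four--dimensional Faddeev equation is equivalent to
$H\xi=M\xi$, where $H$ is self--adjoint and independent of the energy.
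Light diquarks travelling backward in time are included to all orders. For
the $\Lambda_Q$ one real symmetric integral equation in one variable
remains.
\item[ii)] The ground states obey $M\le\eps_1+\eps_2-\delta$, and they are
bound if the right--hand side lies below the light diquark mass. Here
$\eps_i$ are the residual masses of the heavy diquarks, and $\delta\geq0$
is an explicit integral. For the sextet we prove this with axial--vector
diquarks transverse to $v$.
\item[iii)] A bound $\Lambda_Q$ with $M\ge0$ is lighter than every state of
isospin one if the diquark couplings satisfy
$G_a/G_s<(2+\sqrt2)/4\approx0.85$. This holds for any quark mass and
cutoff. It covers the Fierz value $1/2$ and the value $3/4$ adopted in
ref.~\cite{EFKR}.
\end{description}

Section~\ref{model} defines the model and its diquark propagators. In
section~\ref{fad} we eliminate the relative energies from the Faddeev
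equation and construct $H$. The consequences for the mass spectrum are
derived in section~\ref{res}. Two appendices contain the Dirac algebra and
some estimates.

\section{NJL model with a static quark}
\label{model}

\subsection{Quark interactions}

We use the scalar and axial--vector diquark interactions of
ref.~\cite{EFKR}, written in the frame $v=(1,{\bf 0})$ with the heavy quark
at the origin. In a color singlet every pair is an antitriplet, so the
color factors can be absorbed into the couplings. The light quarks $i=1,2$
have Dirac Hamiltonians, energies and projectors
\be
h_i=\boldsymbol\alpha\cdot\bp_i+\beta m_i\ ,\qquad
E_i=\sqrt{\bp_i^2+m_i^2}\ ,\qquad
\Lambda_i^\pm=\tfrac12(1\pm h_i/E_i)\ .
\ee
They are treated as distinguishable, and the Pauli principle is imposed as
a symmetry under $1\leftrightarrow2$. In place of the proper--time
regulator of ref.~\cite{EFKR} we restrict every light quark momentum to
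$|\bp|\le\Lambda$. We write $\int_\bp$ for $\int d^3p/(2\pi)^3$ over the
allowed region. All operators below are then bounded, and $O>0$ will mean
that $O$ exceeds a positive constant.

Heavy scalar and axial--vector diquarks have the same coupling, and their
spin projectors add up to unity. The heavy quark spin therefore drops out.
The interaction of quark $i$ with the heavy quark is $-F_i^\da F_i$, where
\be
F_i\psi=\sqrt{g_i}\,\times\mbox{(upper two components of $\psi$ at
$\bx_i=0$)}\ .
\ee
The light quarks interact through $-B^\da GB$, with
\be
(B^\alpha\Psi)(\bx)=\frac1{\sqrt2}\sum_{r,r'}(J\Gamma^\alpha)_{rr'}
\Psi_{rr'}(\bx,\bx)\ ,\qquad
J={\rm diag}(i\sigma_2,i\sigma_2)\propto C\gamma_5\ ,
\label{B}
\ee
\be
\Gamma^s=1\ ,\quad \Gamma^a=\beta\Sigma^a\ \ (a=1,2,3)\ ,\quad
\Gamma^0=\gamma_5\beta\ ,\qquad
G={\rm diag}(G_s,G_a,G_a,G_a,-G_0)\ .
\ee
Here $\Sigma^a={\rm diag}(\sigma^a,\sigma^a)$. All couplings are
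non--negative and may depend on flavor. In the notation of
ref.~\cite{EFKR}, $G_a/G_s=G_{1a}/2G_1$. The covariant axial--vector vertex
has $G_0=G_a$. The choice $G_0=0$ leaves the components transverse to $v$,
which are the only ones surviving in the final equations of
ref.~\cite{EFKR}. We keep $G_0$ arbitrary unless stated otherwise.

\subsection{Diquark propagators}

The light and heavy quark propagators are $s_i(\omega)=(h_i-\omega)^{-1}$
and $-1/\omega$. Energy integrals $\int_\omega=\int d\omega/2\pi i$ run
upward along vertical lines, for quark $i$ along $\re\omega=c_i$ with
$|c_i|<m_i$. If $f$ is analytic and $O(1/\omega)$ to the right of this
line, closing the contour gives
\be
\int_\omega s_i(\omega)f(\omega)=\Lambda_i^+f(E_i)\ .
\label{rule}
\ee
The heavy diquark propagator at energy $e$ is thus
\be
\tau_i(e)=\frac1{1-\pi_i(e)}\ ,\qquad
\pi_i(e)=g_i\int_\bp\frac{\chi_i^2}{E_i-e}\ ,\qquad
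\chi_i^2=\frac{E_i+m_i}{2E_i}\ .
\ee
As in ref.~\cite{EFKR}, we take the heavy diquarks to be bound:
$\pi_i(\eps_i)=1$ with $0<\eps_i<m_i$. Their wave functions are
$\phi_i\propto\chi_i/(E_i-\eps_i)$, and we put $E_0=\eps_1+\eps_2$.

Only pairs with equal signs of the energy contribute to the light diquark
loop. On the space of these $(++)$ and $(--)$ states let $\eta=\pm1$ be the
sign, and define
\be
T=E_1+E_2\ ,\qquad \cM=T-B^\da GB\ .
\ee
The polarization tensor and the light diquark propagator are
\be
\Pi(z)=\int_\omega Bs_1(\omega)s_2(z-\omega)B^\da=B(T-z\eta)^{-1}B^\da\ ,
\qquad D(z)=[1-G\Pi(z)]^{-1}G\ .
\ee
Both are diagonal in the diquark momentum $\bP$. The resolvent identity
gives
\begin{align}
(\cM-z\eta)^{-1}&=(T-z\eta)^{-1}
 +(T-z\eta)^{-1}B^\da D(z)B(T-z\eta)^{-1}\ ,\label{res1}\\
D(z)&=G+GB(\cM-z\eta)^{-1}B^\da G\ .\label{res2}
\end{align}
We assume $\cM>0$, which says that the vacuum is stable against diquark
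condensation. As is familiar from the random phase approximation
\cite{RS}, the two--quark modes then follow from a self--adjoint operator:
\be
A=\cM^{1/2}\eta\,\cM^{1/2}\ ,\qquad
(\cM-z\eta)^{-1}=\cM^{-1/2}\,\frac{A}{A-z}\,\cM^{-1/2}\ .
\label{A}
\ee
By charge conjugation the spectrum of $A$ is symmetric about zero. Let
$\Omega$ be the restriction of $A$ to its positive spectral subspace. The
bottom of the spectrum of $\Omega$ is the lowest energy of a light pair. We
call it the light diquark mass $M_D$, so that $0<M_D\le m_1+m_2$. The lowest
breakup threshold of the baryon is
\be
\Eth=\min\,(M_D,\ \eps_1+m_2,\ m_1+\eps_2)\ .
\ee

\section{The Faddeev equation}
\label{fad}

\subsection{Elimination of the relative energies}

In the ladder approximation, the three--quark amplitude at residual energy
$E$ has the form
\be
\psi(\omega_1,\omega_2)=\frac{s_1(\omega_1)s_2(\omega_2)}
{\omega_1+\omega_2-E}
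\left[B^\da x(\omega_1+\omega_2)+F_1^\da y_1(\omega_2)
+F_2^\da y_2(\omega_1)\right].
\ee
Here $x$ describes a light diquark and the heavy quark, while $y_1$
describes the heavy diquark $(Qq_1)$ and the spectator $q_2$. Spatial
momenta are suppressed. Summing the repeated interactions of each pair
gives
\begin{align}
x(z)&=D(z)\,B\int_\omega s_1(z-\omega)\,s_2(\omega)\,F_1^\da y_1(\omega)
 +(1\leftrightarrow2)\ ,\label{fx}\\
y_1(\omega)&=\tau_1(E-\omega)\,F_1\left[
\int_{\omega'}\frac{s_1(\omega')F_2^\da y_2(\omega')}{\omega+\omega'-E}
+\int_z\frac{s_1(z-\omega)B^\da x(z)}{z-E}\right],\label{fy}
\end{align}
and likewise for $y_2$. These are the Faddeev equations of
ref.~\cite{EFKR} for ${\cal X}_v$ and ${\cal Y}_v$, with the spectator legs
amputated. We look for bounded solutions. The $z$ contour is
$\re z=c=c_1+c_2$, and the Feynman prescription requires
\be
\re E<c\ ,\qquad |c|<M_D\ ,\qquad
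c_1>\re E-\eps_2\ ,\qquad c_2>\re E-\eps_1\ .
\label{cont}
\ee
Such contours exist\footnote{Choose $\max(0,\re E)<c<M_D$. Take
$c_i=\eps_ic/E_0$ if $c\le E_0$, and $\eps_i<c_i<m_i$ otherwise.} whenever
$\re E<M_D$ and $\re E\le E_0$. For the remaining energies with
$\re E<\Eth$, the equation is understood by analytic continuation of its
reduced form (\ref{red}).

The exchanged light quark is the propagator with argument $z-\omega$. Our
only approximation to (\ref{fx}), (\ref{fy}) is
\be
s_i(z-\omega)\ \longrightarrow\ \frac{\Lambda_i^+}{E_i+\omega-z}\ .
\label{app}
\ee
At the heavy quark vertex the omitted pole has the relative weight
$(E_i-m_i)/(E_i+m_i)$. The s--wave approximation of ref.~\cite{EFKR} is
(\ref{app}) evaluated at $\bp_i=0$, and the static approximation drops
$z-\omega$ as well. We leave the spectators, the heavy quark exchange and
both diquark propagators unchanged.

With (\ref{app}) and (\ref{cont}), the right--hand side of (\ref{fy}) is
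analytic and bounded for $\re\omega\ge c_2$. Every solution therefore
extends to this half plane, and we can define the on--shell amplitudes
\be
Y_1(\bp_2)=\Lambda_2^+y_1(E_2,\bp_2)\ ,\qquad
Y_2(\bp_1)=\Lambda_1^+y_2(E_1,\bp_1)\ .
\ee
We abbreviate
\be
Y=\binom{Y_1}{Y_2}\ ,\qquad F=\binom{F_1}{F_2}\Lambda_1^+\Lambda_2^+\ ,
\qquad W=F^\da F\ ,\qquad B_+=B\Lambda_1^+\Lambda_2^+\ .
\ee
The integrals over $\omega$ in (\ref{fx}) and over $\omega'$ in (\ref{fy})
are now of the type (\ref{rule}), since the exchange poles lie to the left
of the contours. Hence
\begin{align}
x(z)&=D(z)\,B_+\frac1{T-z}\,F^\da Y\ ,\label{rx}\\
y_1(\omega)&=\tau_1(E-\omega)\,F_1\Lambda_1^+\left[
\frac{F_2^\da Y_2}{E_1+\omega-E}
+\int_z\frac{B^\da x(z)}{(z-E)(E_1+\omega-z)}\right].\label{ry}
\end{align}
We insert (\ref{rx}) into (\ref{ry}), put $\omega=E_2$, apply $\Lambda_2^+$
and multiply by $1-\pi_1(E-E_2)$. Since $\pi_1(E-E_2)$ is the first diagonal
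entry of $F(T-E)^{-1}F^\da$, the result is
\be
Y=K(E)\,Y\ ,\qquad K(E)=F\,R(E)\,F^\da\ ,
\label{red}
\ee
\be
R(E)=\frac1{T-E}+R_c(E)\ ,\qquad
R_c(E)=\int_z\frac1{z-E}\,\frac1{T-z}B_+^\da D(z)B_+\frac1{T-z}\ .
\label{R}
\ee
We split $K=K_0+N$, where $K_0={\rm diag}(\pi_1(E-E_2),\pi_2(E-E_1))$. For
$\re E<\Eth$ one has $\|K_0\|<1$, and $N$ has a bounded kernel on a bounded
domain. Square integrable solutions of (\ref{red}) are therefore bounded.
Conversely, such a solution defines $x$ and $y_i$ through (\ref{rx}) and
(\ref{ry}). By (\ref{red}) the on--shell value of this $y_i$ is $Y_i$, so
all steps can be reversed. The solutions of the Faddeev equation and of
(\ref{red}) are thus in one--to--one correspondence.

\subsection{Derivation of the baryon Hamiltonian}

The first term of $R(E)$ equals $\int_z(z-E)^{-1}(T-z)^{-1}$. By
(\ref{res1}), $R(E)$ is therefore the $(++)$ block of
$\int_z(z-E)^{-1}(\cM-z\eta)^{-1}$. We insert (\ref{A}) and close the
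contour to the right. Only the positive spectrum of $A$ is enclosed, so
\be
R(E)=U\,\frac1{\Omega-E}\,U^\da\ ,\qquad
U=\Lambda_1^+\Lambda_2^+\,\cM^{-1/2}\,\Omega^{1/2}\ .
\label{RU}
\ee
If $Y$ solves (\ref{red}), then $\xi=(\Omega-E)^{-1}U^\da F^\da Y$ satisfies
$FU\xi=Y$ and
\be
\boxed{\ H\xi=E\,\xi\ ,\qquad H=\Omega-U^\da WU\ .\ }
\label{H}
\ee
Conversely, an eigenvector of $H$ with $E<\Eth$ gives a non--zero solution
$Y=FU\xi$. We have shown:

\medskip\noindent
{\it For $\re E<\Eth$, the solutions of the Faddeev equation (\ref{fx}),
(\ref{fy}) with the exchange (\ref{app}) correspond one--to--one to the
eigenvectors of the self--adjoint operator $H$. In particular, all bound
state masses are real.}
\medskip

To locate the masses we use the Birman--Schwinger principle \cite{BS}. For
$O>0$ and bounded $Z$, it states that the negative spectral subspace of
$O-Z^\da Z$ has the same dimension as the spectral subspace of
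$ZO^{-1}Z^\da$ above one, and that
\be
O-Z^\da Z>0\quad\Longleftrightarrow\quad\|ZO^{-1}Z^\da\|<1\ .
\label{bs}
\ee
Take $O=\Omega-E$ and $Z=FU$ with real $E<\Eth$. Then $ZO^{-1}Z^\da=K$, and
\be
1-K=(1-K_0)^{1/2}(1-\hat N)(1-K_0)^{1/2}\ ,\qquad
\hat N=(1-K_0)^{-1/2}N(1-K_0)^{-1/2}\ .
\ee
The number of states below $E$ thus equals the number of eigenvalues of
$\hat N(E)$ above one. This number is finite, because $\hat N$ is a
Hilbert--Schmidt operator.

The same observation gives convergent two--sided bounds on the lowest mass
$M$. Let $\hat N_n$ be the matrix of $\hat N(E)$ in the first $n$ vectors of
an orthonormal basis. Let $\mu_n$ be the larger of zero and its top
eigenvalue, and put $r_n^2=\tr\,\hat N^2-\tr\,\hat N_n^2$. The top of the
spectrum of $\hat N$ lies between $\mu_n$ and $\mu_n+r_n$. Hence $\mu_n>1$
proves $M<E$, while $\mu_n+r_n<1$ proves $M>E$. Since $r_n\to0$, one of the
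two tests eventually succeeds for every $E\ne M$ below threshold.

\subsection{Spin projection}

All operators commute with rotations and parity of the light quarks. A
scalar diquark with orbital angular momentum $l$ has $j^P=l^{(-)^l}$ and
cannot form $1^+$. No component of the axial--vector diquark can form
$0^+$. We may therefore put $G_a=G_0=0$ in the $0^+$ channel and $G_s=0$ in
the $1^+$ channel, where $M_D$ becomes the scalar mass $M_s$ or the
axial--vector mass $M_a$. As heavy quark symmetry demands, $\Xi_Q$ and
$\Xi_Q'$ do not mix for any value of $m_s-m_u$.

For $G_0=0$ the propagator $D$ is diagonal in the scalar channel and in the
axial polarizations parallel and perpendicular to $\bP$
(appendix~\ref{appA}). In each of these channels, with $G=G_s$ or $G_a$,
\be
D(z)=D^f(z)+\int\frac{d\rho(\nu)}{\nu+z}\ ,\qquad
D^f(z)=G+\int\frac{d\rho(\nu)}{\nu-z}\ .
\label{KL}
\ee
The measure $\rho$ is positive, depends on $|\bP|$ and is supported on
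$\nu\ge M_D$. We now close the contour in (\ref{R}) to the left, where the
poles are $z=E$ and $z=-\nu$. Between pair states of energies $T$ and $T'$,
\be
\int_z\frac{D(z)}{(z-E)(T-z)(T'-z)}=\frac{\cD(E;T,T')}{(T-E)(T'-E)}\ ,
\ee
\be
\cD(E;T,T')=D^f(E)+\int d\rho(\nu)\,
\frac{T+T'+\nu-E}{(T+\nu)(T'+\nu)}\ \ge\ D^f(E)\ .
\label{cD}
\ee
The integral is the contribution of the backward moving diquark. A vertex
of this form occurs in ref.~\cite{BD}, where it comes from restricting the
time direction of all three lines.

A positive--energy spinor is
$\chi_i\,(1,\boldsymbol\sigma\cdot\bn_i)^T$ with $\bn_i=\bp_i/(E_i+m_i)$.
The vertex $B_+$ couples a spin singlet to the scalar diquark, and a spin
triplet of polarization $b$ to the axial component $a$, with the factors
\be
b_s=\chi_1\chi_2(1-\bn_1\!\cdot\bn_2)\ ,\qquad
b_{ab}=\chi_1\chi_2\left[(1-\bn_1\!\cdot\bn_2)\delta_{ab}
+n_1^an_2^b+n_2^an_1^b\right].
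\label{b}
\ee
Since $|\bn_i|<1$, the number $b_s$ is positive and the matrix $b_{ab}$ is
positive definite (appendix~\ref{appA}).

For $j^P=0^+$, each $Y_i$ is a spin singlet times a radial function. For
the $\Lambda_Q$, isospin symmetry makes the two functions equal, and
(\ref{red}) becomes
\be
[1-\pi(E-E_k)]\,u(k)=g\int_{\bk'}\left[
\frac{\chi_k\chi_{k'}}{E_k+E_{k'}-E}
+2\int_\bP a(\bP,\bk)\,\cD(E;T,T')\,a(\bP,\bk')\right]u(k')\ .
\label{rad}
\ee
Here $T=E_{\bP-\bk}+E_k$, $T'=E_{\bP-\bk'}+E_{k'}$ and
\be
a(\bP,\bk)=\theta(\Lambda-|\bP-\bk|)\,
\frac{\chi_{\bP-\bk}\,b_s(\bP-\bk,\bk)}{T-E}\ .
\ee
After the angular integrations, (\ref{rad}) is an equation on
$0\le k\le\Lambda$ with a symmetric and pointwise positive kernel.

\section{Results for the mass spectrum}
\label{res}

\subsection{Existence of the ground states}

Consider first $G=0$. Then $U=1$ and $H=T-W$, and the ground state is
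$\Psi_0=\phi_1\phi_2$ times any spin state, with
\be
M=\eps_1+\eps_2\ .
\label{free}
\ee
No light quark is exchanged in this case, so (\ref{free}) does not rely on
(\ref{app}). The solvability of this limit is familiar from static source
models \cite{KP}. It shows that heavy quark exchange alone binds the baryon
by $\min_i(m_i-\eps_i)$, whatever the cutoff. This effect is of order
$m_Q^0$, whereas the constant substituted for the exchanged heavy quark in
ref.~\cite{Yin} is proportional to $1/m_Q$.

Now we switch on $G_s$ in the $0^+$ channel, or $G_a$ in the $1^+$ channel
with $G_0=0$. Let $\Psi_0$ be normalized and carry spin zero or one,
respectively. For degenerate flavors it has the exchange symmetry required
by the Pauli principle. As a trial amplitude we take $Y=F\Psi_0$. Then
\be
\Phi=F^\da Y=(T-E_0)\Psi_0\ ,\qquad
\langle\Phi,\Psi_0\rangle=\langle Y,Y\rangle\ .
\ee
Apart from its spin state, $\Phi$ is a positive function of $|\bp_1|$ and
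$|\bp_2|$. Averaging $b_{ab}$ over rotations about $\bP$ leaves $T$ and
$\Phi$ unchanged. It makes $b_{ab}$ diagonal in the same basis as $D$, with
positive entries. Thus $\langle\Phi,R_c\Phi\rangle$ is an integral of $\cD$
with a non--negative weight in both channels.

In appendix~\ref{appA} we show that
\be
D^f(E)\ \ge\ \frac{G}{1-G\Pi^+(E)}\ ,\qquad
\Pi^+(E)=B_+\frac1{T-E}B_+^\da\ ,
\label{Df}
\ee
with $\|G\Pi^+(E)\|<1$ for $E<M_D$. The right--hand side is the diquark
propagator without pair terms, which belongs to the interaction
$V=B_+^\da GB_+$. By (\ref{bs}) we have $T-V-E>0$, and (\ref{cD}),
(\ref{Df}) give
\begin{align}
\langle Y,K(E)Y\rangle&\ge\langle\Phi,(T-V-E)^{-1}\Phi\rangle\nonumber\\
&\ge2\langle\Phi,\Psi_0\rangle-\langle\Psi_0,(T-V-E)\Psi_0\rangle
=\langle Y,Y\rangle+E-E_0+\delta\ ,
\end{align}
where $\delta=\langle\Psi_0,V\Psi_0\rangle$. For every $E$ between
$E_0-\delta$ and $\Eth$, the operator $K(E)$ thus has spectrum above one,
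and $H$ has an eigenvalue below $E$. The two heavy diquark thresholds lie
above $E_0$, so we conclude:

\medskip\noindent
{\it If $\eps_1+\eps_2-\delta<M_D$, the $0^+$ channel contains a bound
state with
\be
M\ \le\ \eps_1+\eps_2-\delta\ .
\label{upper}
\ee
For $G_0=0$ the same holds in the $1^+$ channel.}
\medskip

No weak coupling has been assumed. As an example we take $m_u=450$~MeV,
$m_s=650$~MeV and $\Lambda=630$~MeV. We choose the couplings to reproduce
the diquark masses which ref.~\cite{EFKR} lists for
$G_1/G_{\rm meson}=1.3$, among them $\eps_u=330$~MeV and $\eps_s=505$~MeV.
Table~\ref{tab} shows that all five ground states are bound. For four of
them $\delta\ge0$ suffices. For the $\Lambda_Q$ we use the estimate
$\delta>19$~MeV of appendix~\ref{appB}.

\begin{table}[htb]
\begin{center}
\begin{tabular}{l|c|rr|rr}
 & $j^P$ & $M_D$ & $\Eth$ & $M\le$ & $\Eth-M\ge$\\ \hline
$\Lambda_Q$ & $0^+$ & 650 & 650 & 641 & 9\\
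$\Xi_Q$ & $0^+$ & 845 & 845 & 835 & 10\\
$\Sigma_Q^{(*)}$ & $1^+$ & 855 & 780 & 660 & 120\\
$\Xi_Q^{\prime(*)}$ & $1^+$ & 1020 & 955 & 835 & 120\\
$\Omega_Q^{(*)}$ & $1^+$ & 1185 & 1155 & 1010 & 145
\end{tabular}
\end{center}
\caption{Light diquark masses (input), thresholds, and the bounds on
residual masses and binding energies implied by (\ref{upper}), in MeV. The
last two columns are one--sided bounds, and their differences do not
predict mass splittings.}
\label{tab}
\end{table}

\subsection{Ordering of $\Lambda_Q$ and $\Sigma_Q$}

We now assume isospin symmetry, $m_1=m_2$ and $g_1=g_2$, and allow any
$G_0\ge0$. The matrix $J\Gamma^s$ is antisymmetric and the other
$J\Gamma^\alpha$ are symmetric. States of isospin one therefore feel only
the axial--vector interaction, whatever their $j^P$. Suppose that the
$\Lambda_Q$ is bound with $M_{\Lambda_Q}\ge0$. We put $E=M_{\Lambda_Q}$ and
$r=G_a/G_s$.

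The comparison is made through the kernel
\be
K^{\rm sp}(E)=F\,(\cM-E\eta)^{-1}F^\da\ .
\ee
It describes a heavy spectator kept on its mass shell \cite{Gross}, and in
(\ref{rad}) it amounts to replacing $\cD$ by $D(E)$. For $0\le E<M_D$ the
negative spectrum of $A$ gives a positive contribution to (\ref{A}), which
is absent from (\ref{RU}). Hence
\be
0\le K(E)\le K^{\rm sp}(E)\ .
\label{sp}
\ee

First we compare the $\Lambda_Q$ with an auxiliary spectator equation whose
\emph{scalar} coupling has the smaller value $G_a$. For $E\ge0$,
(\ref{KL}) implies $D^f(E)\ge[G_s+D(E)]/2$. With
$w=G_s\Pi(E,\bP)\in[0,1)$ we thus have
\be
\cD-\frac{G_a}{1-G_a\Pi}\ \ge\
G_s\left[\frac{2-w}{2(1-w)}-\frac r{1-rw}\right]
=G_s\,\frac{2(1-r)-w+rw^2}{2(1-w)(1-rw)}\ .
\ee
For $r\le1/2$ the numerator is at least $1-r$. For $r>1/2$ it is at least
$2(1-r)-1/(4r)$. It is therefore positive if
\be
r<\frac{2+\sqrt2}4\ .
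\label{r}
\ee
In the $\Lambda_Q$ channel $\|K(E)\|=1$, because $E$ is the lowest mass.
Suppose that the auxiliary $K^{\rm sp}$ had norm at least one in this
channel. As it differs from $K_0$ by a compact operator with a
non--negative kernel, the norm would be attained on an eigenfunction
$u\ge0$. The expectation value of $K(E)$ in $u$ would be strictly larger,
which is impossible. By (\ref{bs}),
\be
O-G_aB^{s\da}B^s>0\quad\mbox{in the $\Lambda_Q$ channel}\ ,\qquad
O=T-W-E\eta\ .
\ee
Evaluating this on $\Psi_0$ shows $E<E_0$, so $O>0$ in all channels. We
define $L^{\alpha\beta}=B^\alpha O^{-1}B^{\beta\da}$ and use (\ref{bs})
again:
\be
G_a\|L^{ss}\|<1\quad\mbox{on radial functions.}
\label{Ls}
\ee

Next we bound the axial block of $L$ by the scalar one, adapting an
argument of Weingarten \cite{Wein}. In $O$ the two light quarks move
independently, so
\be
O^{-1}=\sum_\pm\int_0^\infty dt\ e^{\pm Et}\,S_\pm(t)\otimes S_\pm(t)\ ,
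\ee
with $S_+=\Lambda_1^+\exp[-t(E_1-\Lambda_1^+F_1^\da F_1\Lambda_1^+)]$ and
$S_-=\Lambda_1^-\exp(-tE_1)$. By time reversal, the $4\times4$ position
space kernels $S=S_\pm(\bx,\by;t)$ obey $J^\da S^TJ=S^\da$. Inserting
(\ref{B}), we obtain for $\alpha,\beta\in\{s,1,2,3\}$
\be
L^{\alpha\beta}(\bx,\by)=\frac12\sum_\pm\int_0^\infty dt\ e^{\pm Et}\,
\tr\left[\Gamma^\alpha S_\pm(\bx,\by;t)\,\Gamma^\beta
S_\pm(\bx,\by;t)^\da\right].
\ee
These traces are real, and $L^{ss}(\bx,\by)\ge0$. For a real unit vector
$\bfe$ the matrix $e^a\Gamma^a$ is unitary. The Schwarz inequality then
gives $|e^aL^{ab}(\bx,\by)e'^b|\le L^{ss}(\bx,\by)$. So $L^{ss}(\bx,\by)$
bounds the norm of the real $3\times3$ matrix $L^{ab}(\bx,\by)$, and for
any vector field $f$
\be
\langle f^a,L^{ab}f^b\rangle\ \le\ \langle|f|,L^{ss}|f|\rangle
\ \le\ \langle\bar f,L^{ss}\bar f\rangle\ .
\ee
Here $\bar f(|\bx|)$ is the root mean square of $|f|$ over a sphere. The
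last step is the Schwarz inequality on each pair of spheres, with the
non--negative, rotation invariant weight $L^{ss}(\bx,\by)$. Since $\bar f$
is radial and has the same norm as $f$, (\ref{Ls}) implies that the axial
block of $G_aL$ has norm below one.

Finally, (\ref{bs}) turns this into $O-G_a\sum_aB^{a\da}B^a>0$. The term
with $G_0$ is repulsive and preserves the inequality. For the
axial--vector interaction we have thus found $\cM-E\eta-W>0$. In particular
$\cM-E\eta>0$, which means $E<M_a$. Now (\ref{bs}) and (\ref{sp}) give
$\|K(E)\|<1$, and hence $H-E>0$. This proves:

\medskip\noindent
{\it If the $\Lambda_Q$ is bound with $M_{\Lambda_Q}\ge0$ and the couplings
satisfy (\ref{r}), then the whole spectrum of isospin one, for every $j^P$,
lies strictly above $M_{\Lambda_Q}$.}

\section{Summary and outlook}

We have analyzed the NJL Faddeev equation for heavy baryons with composite
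diquarks and a quark exchange that depends on energy and momentum. Once the
antiquark pole of the exchanged light quark is omitted, both relative
energies can be integrated out exactly. The result is the self--adjoint
Hamiltonian (\ref{H}), and the four--dimensional amplitudes are recovered
from its eigenvectors by (\ref{rx}) and (\ref{ry}).

This form makes variational arguments available although the pair terms of
the light diquark are kept to all orders. The masses are real, and the
lowest one in each channel can be enclosed from both sides. The bound
(\ref{upper}) shows that the antitriplet and sextet ground states exist for
the diquark masses of ref.~\cite{EFKR}. The ordering of $\Lambda_Q$ and
$\Sigma_Q$ follows from the condition (\ref{r}) on the ratio of two
couplings.

These are statements about the ladder equation with a three--momentum
cutoff, at leading order in $1/m_Q$. We have not bounded the effect of the
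omitted pole, whose relative weight is below $0.27$ for the parameters of
Table~\ref{tab}. The existence of the sextet has been proved only for
$G_0=0$, and the ordering only for equal light masses. We have not solved
(\ref{rad}) numerically, so our bounds do not replace the spectra of
refs.~\cite{Yin,Tor2} in a comparison with experiment. Such a solution,
with the error control of section~\ref{fad}, is the natural next step.

\appendix
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

\section{Light diquark vertices and propagators}
\label{appA}
\setcounter{equation}{0}

We use $\boldsymbol\sigma^Ti\sigma_2=-i\sigma_2\boldsymbol\sigma$. Between
two positive--energy spinors, $J\Gamma^s$ and $J\Gamma^a$ then reduce to
\be
\chi_1\chi_2\,i\sigma_2\left[1-(\boldsymbol\sigma\!\cdot\!\bn_1)
(\boldsymbol\sigma\!\cdot\!\bn_2)\right],\qquad
\chi_1\chi_2\,i\sigma_2\left[\sigma^a+(\boldsymbol\sigma\!\cdot\!\bn_1)
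\sigma^a(\boldsymbol\sigma\!\cdot\!\bn_2)\right].
\ee
Contraction with the singlet or triplet gives half the trace of the bracket
with $1$ or $\sigma^b$, which is (\ref{b}). For a real unit vector $\bfe$,
\be
e^ab_{ab}e^b=\chi_1\chi_2
\left\{1+\bn_2\cdot[2(\bfe\cdot\bn_1)\bfe-\bn_1]\right\}
\ge\chi_1\chi_2(1-|\bn_1||\bn_2|)>0\ .
\ee

For $\alpha,\beta\in\{s,1,2,3\}$ the polarization tensor is
\be
\Pi^{\alpha\beta}(z,\bP)=\sum_\pm\int_\bk
\frac{\frac12\tr[\Gamma^\alpha\Lambda_2^\pm(\bp_2)
\Gamma^\beta\Lambda_1^\pm(-\bp_1)]}{T\mp z}\ ,
\qquad\bp_1=\bP-\bk\ ,\quad\bp_2=\bk\ .
\ee
Rotations about $\bP$ and reflections in planes containing $\bP$ make it
diagonal in the scalar, parallel and perpendicular channels. The diagonal
numerators are non--negative. They are the same for both signs, because the
terms linear in $h_i$ are traceless. In each channel, therefore,
$\Pi(z)=\Pi^+(z)+\Pi^+(-z)$, and $D$ is even in $z$. Together with
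(\ref{res2}) and (\ref{A}) this gives (\ref{KL}). The scalar numerator is
\be
\frac12\left[1+\frac{m_1m_2-\bp_1\cdot\bp_2}{E_1E_2}\right]\le1\ .
\label{num}
\ee

To prove (\ref{Df}), we fix $\bP$ and a channel and write
$\Pi(z)=\int_{-\infty}^\infty dt\,e^{zt}q(t)$. The function $q$ is a
positive superposition of terms $e^{-T|t|}$. Stability gives $G\Pi(0)<1$, so
the series of convolutions
\be
d(t)=\sum_{n\ge1}G^{n+1}q^{*n}(t)
\ee
converges in $L^1$. For imaginary $z$ its transform is $D(z)-G$. Comparison
with (\ref{KL}) gives $d(t)=\int d\rho(\nu)\,e^{-\nu|t|}$, and hence
$D^f(E)=G+\int_0^\infty dt\,e^{Et}d(t)$ for $E<M_D$. Replacing every factor
$q(t)$ by $\theta(t)q(t)$ can only decrease this integral. Thus
\be
D^f(E)\ge\sum_{n\ge0}G^{n+1}\,\Pi^+(E)^n\ .
\ee
The left--hand side is bounded uniformly in $\bP$. This proves
$\|G\Pi^+(E)\|<1$ and (\ref{Df}).

\section{Estimate of the mass shift for the $\Lambda_Q$}
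\label{appB}
\setcounter{equation}{0}

Let $I_n=\int_\bp\chi^2/(E_p-\eps)^n$ and
$v_\Lambda=\int_\bp1=\Lambda^3/6\pi^2$. The upper component $f(\bx)$ of the
normalized heavy diquark wave function has the Fourier transform
$\hat f=\chi^2/[(E_p-\eps)\sqrt{I_2}]$, so $f(0)^2=I_1^2/I_2$. By (\ref{b}),
$B^s\Psi_0=f^2-{\bf f}\cdot{\bf f}$, where ${\bf f}(\bx)$ is the transform
of $\bn\hat f$. This vector is purely imaginary, and therefore
\be
\delta\ \ge\ G_s\int d^3x\,f^4
=G_s\,(\hat f*\hat f*\hat f*\hat f)(0)\ .
\ee
The function $\hat f$ is radial and non--increasing. It is thus a mixture,
of total weight $f(0)$, of uniform distributions on balls of radius at most
$\Lambda$. Convolutions of radial non--increasing functions are again of
this type, and their mean over a centered ball decreases as the ball grows.
We obtain a lower bound by replacing each factor in turn by
$f(0)\,\theta(\Lambda-p)/v_\Lambda$. Two such balls at distance $2\Lambda y$
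overlap by the fraction $1-\frac32y+\frac12y^3$, which gives
\be
\int d^3x\,f^4\ \ge\ \frac{24f(0)^4}{v_\Lambda}\int_0^1dy\,y^2
\left(1-\tfrac32y+\tfrac12y^3\right)^2
=\frac{34}{105}\,\frac{f(0)^4}{v_\Lambda}\ .
\ee

Let $E_\Lambda=\sqrt{\Lambda^2+m^2}$, $a=m-\eps$ and $b=E_\Lambda-\eps$.
Since $a\le E_p-\eps\le b$, we have
$(a+b)I_1\ge I_0+abI_2\ge2\sqrt{abI_0I_2}$. It follows that
\be
f(0)^2\ \ge\ \frac{4ab}{(a+b)^2}\,I_0\ \ge\
\frac{4ab}{(a+b)^2}\,\frac{E_\Lambda+m}{2E_\Lambda}\,v_\Lambda\ .
\ee
The scalar diquark mass is fixed by $G_s\sup_\bP\Pi(M_s,\bP)=1$. With
(\ref{num}) and $T\ge2m$ this gives $G_sv_\Lambda\ge(4m^2-M_s^2)/4m$.
Altogether,
\be
\delta\ \ge\ \frac{34}{105}\ \frac{4m^2-M_s^2}{4m}
\left[\frac{4ab}{(a+b)^2}\ \frac{E_\Lambda+m}{2E_\Lambda}\right]^2 .
\ee
For $m=450$, $\Lambda=630$, $\eps=330$ and $M_s=650$~MeV, the second factor
exceeds $215$~MeV, and the two factors in the bracket exceed $0.669$ and
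$0.790$. Hence $\delta>19$~MeV.

\begin{thebibliography}{99}
\bibitem{IW} N.~Isgur and M.~B.~Wise, Phys. Rev. Lett. {\bf 66} (1991) 1130.
\bibitem{CRP} R.~T.~Cahill, C.~D.~Roberts and J.~Praschifka, Austral. J.
Phys. {\bf 42} (1989) 129; H.~Reinhardt, Phys. Lett. {\bf B244} (1990) 316.
\bibitem{EFKR} D.~Ebert, T.~Feldmann, C.~Kettner and H.~Reinhardt,
{\it Heavy baryons in the quark--diquark picture}, hep-ph/9601257.
\bibitem{BAR} A.~Buck, R.~Alkofer and H.~Reinhardt, Phys. Lett. {\bf B286}
(1992) 29.
\bibitem{Yin} P.-L.~Yin, C.~Chen, G.~Krein, C.~D.~Roberts, J.~Segovia and
S.-S.~Xu, arXiv:1903.00160.
\bibitem{QLZ} Y.~Qiu, Z.~Liu and C.~Zhang, arXiv:2611.01948.
\bibitem{IBY} N.~Ishii, W.~Bentz and K.~Yazaki, Phys. Lett. {\bf B301}
(1993) 165; S.~Huang and J.~Tjon, hep-ph/9308362.
\bibitem{QRS} S.-X.~Qin, C.~D.~Roberts and S.~M.~Schmidt, arXiv:1902.00026.
\bibitem{Tor1} A.~Torcato, A.~Arriaga, G.~Eichmann and M.~T.~Pe\~na,
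arXiv:2304.07393.
\bibitem{Tor2} A.~Torcato, L.~Oberguggenberger, A.~Arriaga, G.~Eichmann and
M.~T.~Pe\~na, arXiv:2612.39924.
\bibitem{AA} S.~Ahlig and R.~Alkofer, Annals Phys. {\bf 275} (1999) 113.
\bibitem{Gross} F.~Gross, Phys. Rev. {\bf C26} (1982) 2226.
\bibitem{Bij} J.~Bijtebier, hep-th/9809131 and hep-th/9912099.
\bibitem{BD} C.~Barbieri and W.~H.~Dickhoff, nucl-th/0012055; C.~Barbieri,
D.~Van Neck and W.~H.~Dickhoff, arXiv:0704.1542.
\bibitem{Lieb} E.~H.~Lieb, Phys. Rev. Lett. {\bf 54} (1985) 1987;
J.-M.~Richard, Phys. Rep. {\bf 212} (1992) 1.
\bibitem{Wein} D.~Weingarten, Phys. Rev. Lett. {\bf 51} (1983) 1830; for a
review see S.~Nussinov and M.~A.~Lampert, Phys. Rep. {\bf 362} (2002) 193.
\bibitem{KI} K.-W.~Kelvin-Lee and N.~Ishii, arXiv:2606.19840.
\bibitem{RS} P.~Ring and P.~Schuck, {\it The Nuclear Many--Body Problem}
(Springer, 1980), ch.~8.
\bibitem{BS} M.~Sh.~Birman, Mat. Sb. {\bf 55} (1961) 125; J.~Schwinger,
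Proc. Nat. Acad. Sci. {\bf 47} (1961) 122.
\bibitem{KP} G.~K\"all\'en and W.~Pauli, Dan. Mat. Fys. Medd. {\bf 30},
no.~7 (1955); R.~D.~Amado, Phys. Rev. {\bf 122} (1961) 696.
\end{thebibliography}

\end{document}
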